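\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\JR}{\mathrm{JR}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\house}[1]{\overline{\lvert #1\rvert}}
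\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\spn}{sp}

\begin{document}

\title{The Julia Robinson number of a tower of nested square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We compute the Julia Robinson number of the full ring of integers of every totally real tower of nested square roots $K^{\nu,x_0}$ of Vidaux and Videla, and we decide in each case whether it is a minimum. For $K^{4,3}$ it is $(7+\sqrt{17})/2$ and it is not a minimum, which solves a problem of these authors. The main step is an analogue for these fields of Loxton's theorem on cyclotomic integers of bounded house. No square-freeness hypothesis is needed.
\end{abstract}

\section{Introduction}

Given a ring $\Ocal$ of totally real algebraic integers and $t\in\R\cup\{+\infty\}$, let $\Ocal_t$ be the set of elements of $\Ocal$ whose conjugates all lie in $(0,t)$. The \emph{$\JR$-number} of $\Ocal$ is the infimum of the $t$ for which $\Ocal_t$ is infinite, and the $\JR$-number of a totally real field is that of its ring of integers. By a theorem of Kronecker it is at least $4$. Motivated by decision problems, Julia Robinson \cite{Rob59,Rob62} asked whether the $\JR$-number of a field is always a minimum.

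Vidaux and Videla \cite{VV15} proposed to test this on the following fields. Given integers $\nu\ge2$ and $x_0\ge0$, put $x_{n+1}=\pm\sqrt{\nu+x_n}$, with arbitrary signs, and let
$$
K_n=\Q(x_n),\qquad K^{\nu,x_0}=\bigcup_{n\ge0}K_n,\qquad \alpha=\frac{1+\sqrt{1+4\nu}}2 .
$$
We write $(\nu,x_0)\in\Omega$ when $K^{\nu,x_0}$ is totally real and $[K_n:\Q]=2^n$ for all $n$. In that case $x_0\ne\alpha$, since otherwise $x_1=\pm x_0$. Under some conditions on the pair, they showed that the subring $\Z^{\nu,x_0}=\bigcup_n\Z[x_n]$ has $\JR$-number $\lceil\alpha\rceil+\alpha$ or $\lfloor\alpha\rfloor+\alpha+1$, the latter not being a minimum --- see \cite[Thm. 1.4]{VV15} and also \cite{Ca18}.

The full ring of integers is much harder to reach. Castillo \cite{Ca21} showed that its equality with $\Z^{\nu,x_0}$ depends on the square-freeness of all the terms of an infinite sequence of integers. What was known about the $\JR$-number of $K^{\nu,x_0}$ for $\nu\ge3$, besides the upper bound coming from the subring, is an alternative: it lies strictly between $4$ and $+\infty$, or it equals $4$ without being a minimum. This was proved for some pairs in \cite{CVV20}, and for all pairs in \cite[Thm. 1.3]{VV26}.

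In another direction, Gillibert and Ranieri \cite{GR19} built fields with $\JR$-number strictly between $4$ and $+\infty$. Recently Okazaki \cite{Ok26} answered Robinson's question in the negative, by showing that every real number $\ge4$ occurs both as a minimum and as a non-minimum. His fields are built for the purpose, by successive non-explicit choices, and the construction gives no information on a field prescribed in advance such as $K^{\nu,x_0}$.

In this paper we replace the alternative of \cite{VV26} by the exact value, for every pair.

\begin{theorem}\label{main}
Let $(\nu,x_0)\in\Omega$.
\begin{enumerate}
\item If $x_0<\alpha$, then the $\JR$-number of $K^{\nu,x_0}$ is $\lceil\alpha\rceil+\alpha$, and it is a minimum.
\item If $x_0>\alpha$, then the $\JR$-number of $K^{\nu,x_0}$ is $\lfloor\alpha\rfloor+\alpha+1$, and it is not a minimum.
\end{enumerate}
\end{theorem}

So each field in item 2 is an explicit counter-example to Robinson's problem, as Vidaux and Videla had hoped. We do not determine the ring of integers. Instead we describe its small elements. Recall that the \emph{house} $\house y$ of an algebraic number $y$ is the largest absolute value of its conjugates. If $y$ is totally real, its \emph{span} $\spn(y)$ is the difference between its largest and smallest conjugates.

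\begin{theorem}[Integers of bounded house]\label{structure}
Let $(\nu,x_0)\in\Omega$ with $\nu\ge3$, and let $\Ocal$ be the ring of integers of $K^{\nu,x_0}$.
\begin{enumerate}
\item For every real $T$ there are an integer $r$ and a finite set $S\subset\Ocal$ such that each element of $\Ocal$ of house at most $T$ is a sum of at most $r$ terms $s\,x_{n_1}\cdots x_{n_j}$, with $s\in S$ and $0\le j\le r$.
\item Up to translation by $\Z$, only finitely many elements of $\Ocal$ other than the $\pm x_n$ have span at most $2\alpha+1$.
\end{enumerate}
\end{theorem}

Item 1 is an analogue of Loxton's theorem \cite{Lo72} that a cyclotomic integer of bounded house is a sum of boundedly many roots of unity. One cannot always take $S\subset\Z$, since $(1+\sqrt5)/2$ lies in $K^{5,0}$ but not in $\Z^{5,0}$.

Let us deduce Theorem \ref{main}. The house $h_n$ of $x_n$ satisfies $h_{n+1}=\sqrt{\nu+h_n}$. Hence it tends to $\alpha$, and it is strictly increasing if $x_0<\alpha$ and strictly decreasing if $x_0>\alpha$. For $\nu=2$ the only pairs are $(2,0)$ and $(2,1)$ (see \cite[Section 3]{VV26}), and all the $2+x_n$ lie in $\Ocal_4$, so there is nothing more to prove. Let $\nu\ge3$. The set $\Ocal_t$ is infinite as soon as some $j\in\Z$ satisfies
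$$
h_n<j<t-h_n\quad\text{for infinitely many }n,
$$
because then $j+x_n\in\Ocal_t$. By item 2 of Theorem \ref{structure}, this condition is also necessary when $t\le2\alpha+1$. If $x_0<\alpha$, it reads $\alpha\le j\le t-\alpha$, which is solvable exactly when $t\ge\lceil\alpha\rceil+\alpha$. If $x_0>\alpha$, it reads $\alpha<j<t-\alpha$, which is solvable exactly when $t>\lfloor\alpha\rfloor+\alpha+1$. Both thresholds are at most $2\alpha+1$, and Theorem \ref{main} follows.

The next two corollaries settle Problem 1.8 and Question 1.7 of \cite{VV26}. The first one is a special case of Theorem \ref{main}.

\begin{corollary}\label{cor43}
The $\JR$-number of $K^{4,3}$ is $(7+\sqrt{17})/2$, and it is not a minimum.
\end{corollary}

\begin{corollary}\label{corincl}
Let $(\nu,x_0)$ and $(\nu',x_0')$ be distinct pairs in $\Omega$. The field $K^{\nu,x_0}$ embeds in $K^{\nu',x_0'}$ if and only if $(\nu,x_0)=(2,0)$ and $(\nu',x_0')=(2,1)$.
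\end{corollary}

The heart of the proof is to show that if $a+bx_n$ is an integer of bounded house, with $a,b\in K_{n-1}$ and $n$ large, then $b$ has essentially no denominator. The obstacle is the possible presence of square factors in $\nu+x_{n-1}$. We get around it by moving to a function field, in which $\nu+x_{n-1}$ has a simple zero.

Section \ref{secFacts} collects notation and preliminaries. In Section \ref{secTwo} we show that $\Z[x_n]$ is maximal at $2$ up to a bounded factor. In Section \ref{secUltra} we pass to an ultrapower, where the $x_n$ become a transcendental element. In Section \ref{secQuad} we prove that the relative conjugates of a bounded integer span a totally isotropic subspace for a certain quadratic form. In Section \ref{secDiv} we let an inertia group act on this subspace, and this controls the denominator of $b$. Theorem \ref{structure} and Corollary \ref{corincl} are proved in Section \ref{secProofs}.

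Several of the tools have classical models. The mean square argument of Corollary \ref{corfew} follows Cassels \cite{Cas69} and Loxton \cite{Lo72}. Measuring ramification by differentials is in the spirit of Fontaine \cite{Fo82}. Proposition \ref{propnoalg} is a Hilbert irreducibility statement in the form introduced by Gilmore and A. Robinson \cite{GiR55}, and the use of the product formula in an ultrapower comes from the theory of globally valued fields \cite{BDHS24}. Section \ref{secQuad} is a version in families of Fekete's method of small integral polynomials \cite{Fe23}.

Because of the ultrapower, our proof gives no bounds.

\begin{question}
Can $r$ and $S$ in Theorem \ref{structure} be computed from $\nu$, $x_0$ and $T$?
\end{question}

\section{Notation and some preliminary facts}\label{secFacts}

\begin{notation}
Until the proof of Corollary \ref{corincl}, we fix $(\nu,x_0)\in\Omega$ with $\nu\ge3$.
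\begin{enumerate}
\item $K=K^{\nu,x_0}$, and $\Ocal$ is its ring of integers.
\item $f(X)=X^2-\nu$, and $f^k$ is its $k$-th iterate.
\item $\Z_{(2)}$ is the ring of rationals with odd denominator. An algebraic number is \emph{$2$-integral} if some odd multiple of it is an algebraic integer.
\item $\tau_j\colon K\to K_j$ is the normalized trace, given on $K_n$, $n\ge j$, by $2^{j-n}\Tr_{K_n/K_j}$.
\end{enumerate}
\end{notation}

We will use the following facts freely.
\begin{itemize}
\item The minimal polynomial of $x_n$ over $K_{n-k}$ is $f^k(X)-x_{n-k}$. Each real embedding $\sigma$ of $K_n$ extends to $K_{n+1}$ by $x_{n+1}\mapsto\pm\sqrt{\nu+\sigma x_n}$, with either sign. If we always take the positive sign, the images of $x_{n+1},x_{n+2},\dots$ tend to $\alpha$.
\item We have $\alpha>2.3$ and $\nu-\alpha=\alpha(\alpha-2)>0.69$. For $n\ge2$, the least absolute value of a conjugate of $x_n$ is $\sqrt{\nu-h_{n-1}}$, which tends to $\sqrt{\nu-\alpha}>0.83$. So there is $C_0>1$ such that, for all $n\ge1$ and all embeddings $\sigma$,
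\begin{equation}\label{eqC0}
C_0^{-1}\le|\sigma x_n|\le C_0 .
\end{equation}
\item The integers $f^j(0)$, $j\ge0$, are pairwise distinct, as their absolute values increase. Hence a forward orbit under $f$ meets $0$ at most once, and every root of a polynomial $f^k(X)-\beta$ has multiplicity at most $2$. From $(f^k)'=\prod_{0\le j<k}2f^j$ we get
\begin{equation}\label{eqdisc}
\disc\bigl(f^k(X)-\beta\bigr)=\pm2^{k2^k}\prod_{j=1}^k\bigl(\beta-f^j(0)\bigr)^{2^{k-j}}.
\end{equation}
\item For an extension $M/L$ of number fields or of $p$-adic fields, the different $\mathfrak D_{M/L}$ is transitive in towers, commutes with completion, and is the annihilator of the module of differentials of $\Ocal_M$ over $\Ocal_L$. If $y\in\Ocal_M$ generates $M/L$ and has minimal polynomial $g$, then the conductor of $\Ocal_L[y]$ in $\Ocal_M$ is $g'(y)\mathfrak D_{M/L}^{-1}$. See \cite[Ch. III]{Se79}.
\item If all non-zero vectors of a Euclidean lattice of rank $r$ have length at least $\rho$, then the dual lattice contains $r$ independent vectors of length at most $r/\rho$. See \cite[Thm. 2.1]{Ba93}.
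\end{itemize}

\begin{lemma}\label{lemlattice}
Let $E$ be a Euclidean lattice of rank $r$ and let $\rho>0$. An additive map $E\to\C$ which vanishes on all vectors of length at most $\rho$ is a $\C$-linear combination of additive maps $E\to\Z$ of operator norm at most $r^2/\rho$.
\end{lemma}
\begin{proof}
As long as possible, choose $e_1,e_2,\ldots\in E$ so that the distance from $e_j$ to the real span of $e_1,\dots,e_{j-1}$ is positive and at most $\rho/r$. Subtracting from $e_j$ suitable integer multiples of $e_{j-1},\dots,e_1$, we may assume that $e_j$ has length at most $j\rho/r\le\rho$. Let $W$ be the real span of all the $e_j$. Our map extends linearly to $E\otimes\R$ and vanishes on $W$, so it factors through the orthogonal projection of $E$ to $W^\perp$. The non-zero vectors of this projected lattice have length greater than $\rho/r$, and the last fact above applies.
\end{proof}

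\begin{lemma}\label{lemgcd}
Let $p$ be a prime, let $v$ be the valuation of $\Qb_p$ with $v(p)=1$, and let $e>0$. Then $\sum_\theta\min(e,v(\theta))=o(2^n)$, where $\theta$ runs over the roots of $f^n-x_0$ in $\Qb_p$.
\end{lemma}
\begin{proof}
Put $e_\theta=\min(e,v(\theta))$. For $\theta\ne\theta'$ we have $e_\theta e_{\theta'}\le e\,v(\theta-\theta')$. The discriminant of $f^n-x_0$ is a non-zero integer, of absolute value at most $(2C_0)^{n2^n}$ by \eqref{eqC0}. Hence
$(\sum e_\theta)^2\le 2^ne^2+e\,v(\disc(f^n-x_0))=O(n2^n)$.
\end{proof}

\section{The tower at the prime $2$}\label{secTwo}

In this section $v$ is the valuation of $\Qb_2$ with $v(2)=1$. Item 1 of the next lemma is an instance of eventual stability, for which see Jones and Levy \cite{JL17}. We include the short proof.

\begin{lemma}\label{lemstable}
There is $n_0$ such that the following hold for $n\ge n_0$.
\begin{enumerate}
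\item The irreducible factors of $f^n-x_0$ over $\Q_2$ are the $g\circ f^{n-n_0}$, where $g$ runs over those of $f^{n_0}-x_0$.
\item There are $\gamma_n\in\Z_2$ and $\eta_n<1$, with $\eta_n\to0$, such that $0<v(\theta-\gamma_n)\le\eta_n$ for every root $\theta$ of $f^n-x_0$. In particular $v(\theta-a)<1$ for all $a\in\Z_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $f^2$ is a contraction of $x_0+2\Z_2$, so it has a fixed point $\gamma$ there. We have $\gamma\ne x_0$, because $f^2-x_0$ has no rational root. Put $\gamma_n=f^n(\gamma)$, so that $f^n(\gamma_n)=\gamma$. Modulo $2$ we have
$$
f^n(X)-x_0\equiv X^{2^n}+n\nu+x_0\equiv(X-\gamma_n)^{2^n}.
$$
So the $v(\theta-\gamma_n)$ are positive, and their sum is $e=v(\gamma-x_0)$. The roots of each irreducible factor contribute a positive integer to this sum, hence there are at most $e$ factors. The number of factors is non-decreasing in $n$, so it is constant from some $n_0$ on, which gives item 1. Each factor then has degree at least $2^{n-n_0}$, so $v(\theta-\gamma_n)\le e2^{n_0-n}$. Item 2 follows after enlarging $n_0$.
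\end{proof}

Thus $K$ has finitely many places above $2$, and each has local degree at least $2^{n-n_0}$ in $K_n$. We also write $v$ for the valuation at any of these places.

\begin{proposition}\label{proptwo}
There are an integer $c\ge0$ and real numbers $\varepsilon_n\to0$ such that:
\begin{enumerate}
\item for every $n$ and every $2$-integral $y\in K_n$, we have $2^cy\in\Z_{(2)}[x_n]$;
\item for $n>n_0$ and $a,b\in K_{n-1}$, we have $v(b)\ge v(a+bx_n)-\varepsilon_n$ at each place above $2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Embed $K$ in $\Qb_2$, let $\mathfrak D_n$ be the different of $\Q_2(x_n)/\Q_2$, and put $r=n_0+2$. We claim that
\begin{equation}\label{eqdiff}
v(\mathfrak D_n)>\sum_{i=r+1}^nv(2x_i)\qquad\text{for all }n>r.
\end{equation}
Suppose not. Then $\dd x_r=\bigl(\prod_{i=r+1}^n2x_i\bigr)\dd x_n$ vanishes in the module of differentials over $\Z_2$ of the integers of $\Q_2(x_n)$. So it also vanishes in that of $\Ocal_M$, where $M$ is the Galois closure of $\Q_2(x_n)/\Q_2$. The number $x'=\sqrt{\nu-x_{r-1}}$ satisfies $f^2(x')=x_{n_0}$, so by Lemma \ref{lemstable} it is conjugate to $x_r$ over $\Q_2$. Hence $x'\in M$ and $\dd x'=0$. Put $a_\pm=x_r\pm x'$ and $a_0=x_{r-1}$. We have
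$$
\dd a_+=\dd a_-=\dd a_0=0,\qquad a_+a_-=2a_0 .
$$
By Lemma \ref{lemstable}, $v(a_+)+v(a_-)<2$. As $v(a_+-a_-)\ge1$, it follows that $v(a_+)=v(a_-)<1$.

Write $\Ocal_M=W[\varpi]$, where $W$ is the ring of integers of the maximal unramified subfield and $\varpi$ is a root of an Eisenstein polynomial $H\in W[X]$ of degree $e$. If $a=A(\varpi)$ with $A\in W[X]$ and $\dd a=0$, then $A'(\varpi)=H'(\varpi)G(\varpi)$ for some $G\in W[X]$. Replacing $A$ by $A-HG$, we may assume $A'(\varpi)=0$. Choose in this way $A_+,A_-,A_0$ for $a_+,a_-,a_0$. Then $\varpi$ is a multiple root of $A_+A_--2A_0$, so $H^2$ divides this polynomial in $W[X]$. Modulo $2$, we find that $X^{2e}$ divides $A_+A_-$, so $X^e$ divides $A_+$ or $A_-$. This gives $v(a_+)\ge1$ or $v(a_-)\ge1$, a contradiction. So \eqref{eqdiff} holds.

Choose an integer $c\ge\sum_{i=1}^rv(2x_i)$, valid at all the places above $2$. The valuation of the conductor of $\Z[x_n]$ is $\sum_{i=1}^nv(2x_i)-v(\mathfrak D_n)$, which is at most $c$ for every $n$. This proves item 1.

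Put $c_n=v(2x_n)-v(\mathfrak D_n)+v(\mathfrak D_{n-1})$. The $c_n$ are non-negative and their partial sums are at most $c$, so $c_n\to0$. Let $n>n_0$ and $y=a+bx_n$, with $a,b\in\Q_2(x_{n-1})$ and $b\ne0$. Multiplying $y$ by a power of $x_{n-1}-\gamma_{n-1}$ does not change $v(b)-v(y)$, so we may assume $0\le v(y)\le\eta_{n-1}$. Then $y$ is an integral generator of the quadratic extension $\Q_2(x_n)/\Q_2(x_{n-1})$, whose different therefore divides $2bx_n$. Hence $v(b)\ge-c_n\ge v(y)-\eta_{n-1}-c_n$. Since there are finitely many places above $2$, item 2 follows.
\end{proof}

\begin{corollary}\label{corfew}
If $y\in\Ocal$ has house at most $T$, then $\tau_j(y)\ne\tau_{j-1}(y)$ for at most $4^cT^2$ values of $j$.
\end{corollary}
\begin{proof}
For $j\le n$, $\tau_j$ maps $\Z[x_n]$ into $\Z[x_j]$. So $2^c\tau_j(y)$ is $2$-integral. It is clearly integral at the odd primes, hence it lies in $\Ocal$. The integers $y_j=2^c(\tau_j(y)-\tau_{j-1}(y))$ are pairwise orthogonal for the positive definite form $(a,b)\mapsto\tau_0(ab)$, and $\sum\tau_0(y_j^2)\le4^c\tau_0(y^2)\le4^cT^2$. If $y_j\ne0$, then $\tau_0(y_j^2)\ge1$ by the inequality of arithmetic and geometric means.
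\end{proof}

\section{Infinite levels of the tower}\label{secUltra}

Fix a non-principal ultrafilter $\Ucal$ on $\N$. Limits over $i$ are taken along $\Ucal$. The ultrapower $\U=\Qb^{\,\N}/\Ucal$ is an algebraically closed field containing $\Qb$. A property of $y=(y_i)\in\U$ holds \emph{termwise} if it holds for $y_i$ for all $i$ in some member of $\Ucal$.

An \emph{infinite index} is a sequence $N=(N_i)$ of natural numbers with $\lim N_i=\infty$. It defines an element $x_N=(x_{N_i})$ of $\U$, a subfield $K_N=\prod K_{N_i}/\Ucal$, and a map $\tau_N$. The element $x_N$ is transcendental over $\Q$, and $K_N$ is much larger than the rational function field $\Q(x_N)$. For each $k\in\N$, $N-k$ is an infinite index, $K_N=K_{N-k}(x_N)$, and the minimal polynomial of $x_N$ over $K_{N-k}$ is $f^k(X)-x_{N-k}$.

For $y$ in a number field $M$, we measure the denominator of $y$ by
$$
\delta(y)=\frac1{[M:\Q]}\sum_{p\text{ prime}}\ \sum_{\sigma\colon M\to\Qb_p}\log^+|\sigma y|_p ,
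$$
and we let $\|y\|_2$ be the quadratic mean of the absolute values of its complex conjugates. Neither depends on $M$.

\begin{notation}
Let $y=(y_i)\in\U$.
\begin{enumerate}
\item $\|y\|=\lim\house{y_i}$. Likewise, $\|y\|_2$, $\delta(y)$ and (for totally real $y_i$) $\spn(y)$ are the limits of the corresponding quantities for the $y_i$.
\item We call $y$ \emph{almost integral} if $\delta(y)=0$. Such elements form a ring, which is stable under termwise conjugation.
\item $\Acal$ is the ring of almost integral $y\in K^{\N}/\Ucal$ with $\|y\|<\infty$. It contains $\Ocal$ and all the $x_N$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lembasic}
\begin{enumerate}
\item If $y\in\U$ is almost integral and non-zero, then $\|y\|\ge\|y\|_2\ge1$.
\item If $y\in\Acal\setminus\Ocal$, then $y=a+bx_N$ for some infinite index $N$ and some $a,b\in K_{N-1}$ with $b\ne0$.
\end{enumerate}
\end{lemma}
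\begin{proof}
By the product formula, the geometric mean of the absolute values of the conjugates of $y_i\ne0$ is at least $\exp(-\delta(y_i))$. This gives item 1. For item 2, let $N_i$ be least with $y_i\in K_{N_i}$. If $N$ were not infinite, $y$ would lie termwise in a fixed number field. There $\delta$ is bounded away from $0$ on non-integers, and only finitely many integers have house below a given bound. So $y$ would lie in $\Ocal$.
\end{proof}

\begin{proposition}\label{propnoalg}
Let $N$ be an infinite index. Every $u\in K_N$ which is algebraic over $\Q(x_N)$ lies in $\Qb(x_N)$.
\end{proposition}
\begin{proof}
Write $x=x_N$. After multiplying $u$ by a non-zero element of $\Z[x]$, we may assume that its minimal polynomial over $\Q(x)$ is $G(x,Y)$, with $G\in\Z[X,Y]$ monic in $Y$. Let $\Theta_k\subset\U$ be the set of roots of $f^k(X)-f^k(x)$, so that $\Theta_k\subset\Theta_{k+1}$. For $\theta\in\Theta_k$, let $u_\theta$ be the image of $u$ under the $K_{N-k}$-embedding of $K_N$ sending $x$ to $\theta$. It does not depend on $k$, and $G(\theta,u_\theta)=0$.

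Let $g\in\Z[X]$. The element $g(x)u$ is termwise an algebraic integer of bounded house. By Corollary \ref{corfew},
\begin{equation}\label{eqsum}
\tau_{N-k}(g(x)u)=2^{-k}\sum_{\theta\in\Theta_k}g(\theta)u_\theta
\end{equation}
has the same value $e$ for all large $k\in\N$. This $e$ is algebraic over $\Q(x)$ and lies in every $K_{N-k}$. If it were transcendental, then $x$ would be algebraic over $\Q(e)$, hence of bounded degree over the $K_{N-k}$, which is false. So $e\in\Qb$.

Fix $\beta\in\Qb$, and any embedding over $\Qb(x)$ of the algebraic closure of $\Q(x)$ in the field of Puiseux series in $s=x-\beta$. The $\theta$ and the $u_\theta$ have no pole. Write $\theta(0)$ for the constant term of $\theta$. If $\theta(0)$ is a multiple root of $f^k(X)-f^k(\beta)$, then $f^j(\theta(0))=0$ for some $j<k$, and so $f^k(\beta)=f^{k-j}(0)$. As the $f^i(0)$ are distinct, at most one $j$ occurs in this way, even when $k$ varies.

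Let $\Gamma$ be the finite set consisting of $\beta$, the roots of $f^j$ (if such a $j$ exists), and the roots of the discriminant of $G$ with respect to $Y$. Let $\Sigma$ be the set of $\theta\in\bigcup_k\Theta_k$ with $\theta(0)\in\Gamma$. It contains $x$. It has at most $2|\Gamma|$ elements, because the roots of $f^k(X)-f^k(\beta)$ have multiplicity at most $2$. For $\theta\notin\Sigma$, Hensel's lemma gives first $\theta\in\Qb[[s]]$ and then $u_\theta\in\Qb[[s]]$. So \eqref{eqsum}, for large $k$, shows that
$$
\sum_{\theta\in\Sigma}g(\theta)u_\theta\in\Qb[[s]]
$$
for all $g\in\Z[X]$, hence by linearity for all $g\in\Qb[[s]][X]$. We may take $g=\prod_{\theta\in\Sigma\setminus\{x\}}(X-\theta)$, since for large $k$ this is the quotient of $f^k(X)-f^k(x)$ by a monic factor with all its roots in $\Qb[[s]]$. We obtain $u\in\Qb((s))$.

Therefore $\Qb(x,u)/\Qb(x)$ is unramified at every finite place. By the Riemann--Hurwitz formula it is trivial.
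\end{proof}

\section{A quadratic relation between conjugates}\label{secQuad}

In this section we fix a real $T\ge1$ and an integer $k\ge4T^4+1$, and we put $m=2^k$. We consider the words $w$ in the letters $+,-$ of length $|w|\le k$. The $m$ words of length $k$ are called \emph{leaves} and are denoted by $u$. We write $u\succeq w$ when $u$ begins with $w$.

Let $B$ be the commutative ring with generators $\xi_w$ and relations
$$
\xi_{w+}^2=\nu+\xi_w,\qquad \xi_{w-}=-\xi_{w+}\qquad(|w|<k),
$$
and let $\xi$ be the generator attached to the empty word. The ring $B$ is free over the polynomial ring $\Z[\xi]$, with basis the square-free monomials in the $m-1$ elements $\xi_{w+}$. We have $f^k(X)-\xi=\prod_u(X-\xi_u)$. Let $V$ be the Vandermonde matrix $(\xi_u^j)$, where $u$ is a leaf and $0\le j<m$. We use variables $Y=(Y_u)$ and $Z=(Z_j)$, and copies $Y'$, $Z'$ of them. Define the bilinear forms
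$$
M_w(Y,Y')=2^{|w|-k}\sum_{u\succeq w}Y_uY'_u,\qquad D_w=\frac{M_{w+}-M_{w-}}2=M_{w+}-M_w,
$$
and put
$$
Q=\prod_{|w|\le k-2}D_w^{\,2^{k-|w|}}\in\Z[\tfrac12][Y,Y'].
$$
The form $Q$ is homogeneous of degree $q=(k-1)2^k$ in each of $Y$ and $Y'$.

\begin{lemma}\label{lemQ}
\begin{enumerate}
\item $Q(VZ,VZ')$ has its coefficients in $B$.
\item $|Q|\le2^{-q}$ at every complex point whose coordinates have absolute value at most $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
After the substitution, $Y_uY'_u$ becomes $g(\xi_u)$, for one polynomial $g$ with coefficients in $\Z[Z,Z']$. For any such $g$ we have $\frac12(g(X)+g(-X))=g_1(f(X))$, where $g_1$ again has coefficients in $\Z[Z,Z']$. By descending induction on $|w|$, each $M_w(VZ,VZ')$ is the value at $\xi_w$ of such a polynomial, depending only on $|w|$. This gives item 1.

We have $\frac12(|M_{w+}|^2+|M_{w-}|^2)=|M_w|^2+|D_w|^2$. Summing with the weights $2^{-|w|}$ gives
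$$
\sum_{|w|<k}2^{-|w|}|D_w|^2\le2^{-k}\sum_u|Y_uY_u'|^2\le T^4 .
$$
By the weighted inequality of arithmetic and geometric means, $|Q|^{2/q}\le T^4/(k-1)\le1/4$.
\end{proof}

Let $N$ be an infinite index and let $F$ be the algebraic closure of $\Q(x_N)$ in $\U$. Fix a homomorphism $\phi\colon B\to F$ with $\phi(\xi)=x_{N-k}$. Each $\theta_w=\phi(\xi_w)$ is a termwise conjugate of $x_{N-k+|w|}$. We write $a^\phi$ for the result of applying $\phi$ to the coefficients of a polynomial $a$, and similarly for other homomorphisms.

\begin{proposition}\label{propiso}
Let $\bz\in\U^m$ have termwise $2$-integral coordinates. Assume that the coordinates $y_u$ of $\by=\phi(V)\bz$ are almost integral and satisfy $\|y_u\|\le T$. Let $P\subseteq F^m$ be the common kernel of the linear forms over $F$ that vanish at $\by$. Then there is a word $w$ with $|w|\le k-2$ such that $D_w$ vanishes on $P\times P$.
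\end{proposition}
\begin{proof}
Let $I$ be the ideal of all $a\in(B\otimes\Q)[Y]$ with $a^\phi(\by)=0$. We will show that $Q$ vanishes on pairs of zeros of $I$, first above suitable finite levels $\xi=x_\ell$ and then generically.

Let $d$ be a large multiple of $q$, and put $\ell=\lceil(m+2)\log_2d\rceil$. All constants below, including the implied ones, are independent of $d$. Note that $C^\ell=d^{O(1)}$ for any constant $C$.

\medskip
\emph{Step 1: The ring $R$.} Let $R=B/(f^\ell(\xi)-x_0)$, and identify the class of $\xi$ with $x_\ell$. The ring $R$ is obtained from $\Z$ by formally adjoining $\ell+m-1$ successive square roots, namely $x_1,\dots,x_\ell$ and the $\xi_{w+}$. The square-free monomials in these form a $\Z$-basis, and \emph{coordinates} will refer to this basis.

Let $\Psi$ be the set of homomorphisms $\psi\colon R\to\C$. Each $\psi$ sends each of the square roots to a conjugate of some $x_n$ with $n\ge1$. Hence $R\otimes\R=\R^\Psi$ and $|\Psi|=d^{O(1)}$. Put $|r|=\max_\psi|\psi(r)|$. A non-zero $r\in R$ has $|r|\ge1$. We need two more properties.
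\begin{enumerate}
\item[(a)] The basis monomials $r$ satisfy $|r|\le d^{O(1)}$, and the coordinates of any $r\in R\otimes\R$ are at most $d^{O(1)}|r|$ in absolute value.
\item[(b)] Let $\Delta\in R$ be the product of the doubles of the square roots, so that $|\Delta|\le d^{O(1)}$ and $\Delta$ is invertible in $R\otimes\Q$. If $r\in R\otimes\Q$ and $\Tr(rR)\subseteq\Z$, then $\Delta r\in R$.
\end{enumerate}
Both follow from \eqref{eqC0} by induction on the square roots. Indeed, write $r=r_0+r_1g$, where $g$ is the last one. Then $|r_0|\le|r|$ and $|r_1|\le C_0|r|$. Also $2gr=\Tr'(gr)+g\Tr'(r)$, where $\Tr'$ is the trace of the last quadratic step.

Define the \emph{$\xi$-degree} of an element of $B\otimes\Q$ as the largest degree of its components in the basis over $\Q[\xi]$. Each element of $R\otimes\Q$ has a unique preimage of $\xi$-degree less than $2^\ell$, which we call its \emph{lift}. Elements of $R$ lift to $B$. The lift of a basis monomial is obtained by replacing each $x_j$ by $f^{\ell-j}(\xi)$. In this way the square-free monomials in $x_1,\dots,x_\ell$ give one monic polynomial of each degree $0,\dots,2^\ell-1$.

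\medskip
\emph{Step 2: The lattice $E$.} Let $E$ be the $R$-module of forms $a=\sum_\mu a_\mu Y^\mu$ of degree $d$, with coefficients in $R[\frac12]$, such that $a(VZ)$ has coefficients in $R$. It contains all the monomials $Y^\mu$.

Write $R_{(2)}=R\otimes\Z_{(2)}$. By Lemma \ref{lemstable} and Proposition \ref{proptwo}, we have $2^{c+1}/(x_\ell-f^j(0))\in\Z_{(2)}[x_\ell]$. Since $(\det V)^2$ is given by \eqref{eqdisc} with $\beta=x_\ell$, there is a constant $C_1\in\N$ such that $2^{C_1}V^{-1}$ has entries in $R_{(2)}$. As $R_{(2)}\cap R[\frac12]=R$, the coefficients of any $a\in E$ lie in $2^{-C_1d}R$. So $E$ is a lattice of rank $d^{O(1)}$. We give it the Euclidean norm
$$
\|a\|_E=T^d\Bigl(\sum_{\psi,\mu}\psi(a_\mu)^2\Bigr)^{1/2}.
$$
Enlarging $C_1$, we may also assume that substituting $Y=VZ$ in a form of degree $d$ over $B\otimes\Q$ raises the largest $\xi$-degree of its coefficients by at most $C_1d$.

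\medskip
\emph{Step 3: Short vectors come from $I$.} We claim that there is a constant $C_2$ with the following property for large $d$. If $a\in E$ and $\|a\|_E\le d^{-C_2}$, then the lift of $ba$ lies in $I$ for some non-zero $b\in\Z[x_\ell]$.

By (a), if $b\in\Z[x_\ell]$ has coordinates in $\{0,\pm1\}$, then the coordinates of the $ba_\mu$ are bounded in absolute value by
\begin{equation}\label{eqcoord}
d^{O(1)}\,T^{-d}\,\|a\|_E .
\end{equation}
For $C_2$ large enough, they therefore lie in $2^{-C_1d}\Z\cap[-1,1]$. Call a coordinate \emph{high} if the lift of its basis monomial has $\xi$-degree at least $2^\ell-C_1d$. There are $O(d^{m-1})$ exponents $\mu$, so $ba$ has $O(d^m)$ high coordinates in all, and they can take $2^{O(d^{m+1})}$ systems of values. On the other hand there are $2^{2^\ell}\ge2^{d^{m+2}}$ elements $b\in\Z[x_\ell]$ with coordinates in $\{0,1\}$. For large $d$, two of them give the same high coordinates. Let $b\ne0$ be their difference, and let $\tilde a\in B[\frac12][Y]$ be the lift of $ba$.

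The coefficients of $\tilde a$ have $\xi$-degree less than $2^\ell-C_1d$. So those of $\tilde a(VZ)$ have $\xi$-degree less than $2^\ell$, which means that $\tilde a(VZ)$ is the lift of $(ba)(VZ)\in R[Z]$. Hence $\tilde a(VZ)\in B[Z]$, and $\tilde a^\phi(\by)$ is termwise $2$-integral. Its product with a power of $2$ is almost integral, because the $y_u$ are. Therefore $\tilde a^\phi(\by)$ is itself almost integral.

By \eqref{eqC0}, $\phi$ sends the lift of each basis monomial to an element $\theta$ with $\|\theta\|\le C_0^{\ell+m}=d^{O(1)}$. With \eqref{eqcoord} and $\|y_u\|\le T$, this gives $\|\tilde a^\phi(\by)\|\le d^{O(1)}\|a\|_E$, which is less than $1$ for $C_2$ large enough. By Lemma \ref{lembasic}, $\tilde a^\phi(\by)=0$, as claimed.

\medskip
\emph{Step 4: A pairing that vanishes.} An additive map $\lambda\colon E\to\C$ can be written uniquely as $\lambda=\Tr\circ\lambda^\sharp$, where $\lambda^\sharp(a)=\sum_\mu\lambda_\mu a_\mu$ and $\lambda_\mu\in R\otimes\C$. Write $Q^{d/q}=\sum Q_{\mu\mu'}Y^\mu Y'^{\mu'}$, and define the $\C$-bilinear pairing
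$$
\langle\lambda,\lambda'\rangle=(\lambda^\sharp\otimes\lambda'^\sharp)(Q^{d/q})=\sum_{\mu,\mu'}Q_{\mu\mu'}\lambda_\mu\lambda'_{\mu'}\in R\otimes\C .
$$
We claim that, for large $d$, we have $\langle\lambda,\lambda'\rangle=0$ whenever $\lambda$ and $\lambda'$ vanish on all $a\in E$ with $\|a\|_E\le d^{-C_2}$. By Lemma \ref{lemlattice}, it is enough to prove that $\langle\lambda,\lambda'\rangle=0$ when $\lambda$ and $\lambda'$ are integer valued and of operator norm $d^{O(1)}$.

In this case $\Delta\lambda^\sharp$ and $\Delta\lambda'^\sharp$ map $E$ into $R$, by (b). Put $r=\Delta^2\langle\lambda,\lambda'\rangle$. Since $Y^\mu\in E$ and $Q_{\mu\mu'}\in\Z[\frac12]$, we have $r\in R[\frac12]$. By item 1 of Lemma \ref{lemQ}, $Q^{d/q}$ is also an $R$-linear combination of the products $(V^{-1}Y)^\mu(V^{-1}Y')^{\mu'}$. Each $(V^{-1}Y)^\mu$ has an odd multiple in $E$, so $r\in R_{(2)}$. Thus $r\in R$.

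By item 2 of Lemma \ref{lemQ} and Cauchy's estimates, $|Q_{\mu\mu'}|\le2^{-d}T^{-2d}$. The bound on the operator norms gives $|\lambda_\mu|,|\lambda'_\mu|\le T^dd^{O(1)}$. Hence $|r|\le2^{-d}d^{O(1)}<1$ for large $d$. So $r=0$, and the claim is proved.

\medskip
\emph{Step 5: Conclusion.} Let $\mathcal Y$ be the spectrum of
$$
(B\otimes\Q)[Y,Y',1/Q]\big/\bigl(a(Y),a(Y')\colon a\in I\bigr).
$$
It is of finite type over $\Q$. Its points in a field are the triples $(\psi,\bp,\bp')$, where $\psi$ is a homomorphism from $B$ to that field, $a^\psi(\bp)=a^\psi(\bp')=0$ for all $a\in I$, and $Q(\bp,\bp')\ne0$.

Suppose that there is a complex point with $\psi(\xi)=x_\ell$, where $\ell$ comes from a large $d$. Then $\psi\in\Psi$. Consider the maps $\lambda(a)=a^\psi(\bp)$ and $\lambda'(a)=a^\psi(\bp')$ on $E$. Since $\psi$ is injective on $\Z[x_\ell]$, Step 3 shows that they vanish when $\|a\|_E\le d^{-C_2}$. Step 4 then gives $Q(\bp,\bp')^{d/q}=\psi(\langle\lambda,\lambda'\rangle)=0$, which is absurd.

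So the image of $\xi\colon\mathcal Y\to\mathbb A^1_\Q$ omits infinitely many closed points. This image is constructible by Chevalley's theorem, hence it omits the generic point. As $\phi(\xi)$ is transcendental, $\mathcal Y$ has no point of the form $(\phi,\bp,\bp')$.

Let $\mathcal X\subseteq F^m$ be the zero set of the prime ideal of polynomials over $F$ that vanish at $\by$. We have just shown that $Q$ vanishes on $\mathcal X\times\mathcal X$. This product is irreducible because $F$ is algebraically closed, so one factor $D_w$ of $Q$ vanishes on it. By the Nullstellensatz, $P$ is the linear span of $\mathcal X$. Since $D_w$ is bilinear, it vanishes on $P\times P$.
\end{proof}

\section{Dividing by $x_N$}\label{secDiv}

\begin{theorem}\label{thmdiv}
Let $N$ be an infinite index and let $a,b\in K_{N-1}$. If $a+bx_N\in\Acal$, then $a\in\Acal$ and $b\in\Acal$.
\end{theorem}
\begin{proof}
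The termwise conjugate $a-bx_N$ lies in $\Acal$, hence so does $2bx_N$. By \eqref{eqC0}, $\|b\|$ is finite. So it is enough to prove that $\delta(b)=0$.

\medskip
\emph{Step 1: The prime $2$.} By the remark after Lemma \ref{lemstable}, the prime $2$ contributes nothing to $\delta(y)$, for $y=(y_i)\in K_N$, if and only if $\lim v(y_i)\ge0$ at each of the finitely many places of $K$ above $2$. This holds for $a+bx_N$, hence for $b$ by item 2 of Proposition \ref{proptwo}. It also shows that $2(a+bx_N)$ is termwise $2$-integral.

\medskip
\emph{Step 2: The subspace $P$.} Choose $T\ge\max(1,2^{c+1}\|a+bx_N\|)$, and take $k$, $m$, $F$, $\phi$ as in Section \ref{secQuad}. By item 1 of Proposition \ref{proptwo},
$$
2^{c+1}(a+bx_N)=\sum_{0\le j<m}z_jx_N^j ,
$$
where the $z_j\in K_{N-k}$ are termwise $2$-integral. The $y_u=\sum_jz_j\theta_u^j$ are termwise conjugates of this element. So Proposition \ref{propiso} applies, and gives a subspace $P$ and a word $w$.

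The field $F'=F\cap K_{N-k}$ is algebraically closed in $K_{N-k}$ and has characteristic zero, so $F$ and $K_{N-k}$ are linearly disjoint over $F'$. Hence the linear relations over $F$ between the $z_j$ are spanned by relations over $F'$. By Proposition \ref{propnoalg}, $F'\subseteq\Qb(x_{N-k})$. Therefore $P$ has a basis of vectors
\begin{equation}\label{eqbasis}
\phi(V)\bz',\qquad \bz'\in\Qb(x_{N-k})^m .
\end{equation}

\medskip
\emph{Step 3: The action of inertia.} As $|w|\le k-2$, there are two leaves $u_+$ and $u_-$ which both begin with $w+$ and differ only in their last letter. Put $s=\theta_{u_+}=-\theta_{u_-}$, so that $x_{N-k}=f^k(s)$. Let $L$ be the field generated over $\Qb$ by all the $\theta_u$.

Consider any place of $L$ above the place $s=0$ of $\Qb(s)$, given by an embedding of $L$ in the Puiseux series in $s$. The polynomial $f^k(X)-f^k(0)$ has $0$ as a double root. It has no other multiple root, since such a root would be a zero of $f^j$ for some $0<j<k$, giving $f^{k-j}(0)=f^k(0)$. As $f^k(s)\in\Z[s^2]$, Hensel's lemma shows that $\theta_u\in\Qb[[s^2]]$ for $u\ne u_\pm$. So $L\subset\Qb((s))$, and $s\mapsto-s$ induces an automorphism $\iota$ of $L$ over $\Qb(x_{N-k})$. It exchanges $\theta_{u_+}$ and $\theta_{u_-}$ and fixes the other $\theta_u$.

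For $\bp\in L^m$, let $\bp^*$ be obtained by applying $\iota$ to each coordinate and exchanging the coordinates $u_+$ and $u_-$. This map is semilinear and fixes the vectors \eqref{eqbasis}, so it preserves $P\cap L^m$. Let $\bp\in P\cap L^m$ have coordinates in $\Qb[[s]]$, and let $\epsilon$ be the constant term of $p_{u_+}-p_{u_-}$. Modulo $s$, the vector $\bp-\bp^*\in P$ has coordinates $\epsilon$ at $u_+$, $-\epsilon$ at $u_-$, and $0$ elsewhere. Hence
$$
0=D_w(\bp-\bp^*,\bp-\bp^*)\equiv2^{|w|+1-k}\epsilon^2\pmod s,
$$
and $\epsilon=0$.

Let $\mathfrak o$ be the ring of elements of $L$ having no pole above $s=0$. Since the place was arbitrary, the linear form $(Y_{u_+}-Y_{u_-})/s$ maps $P\cap\mathfrak o^m$ into $\mathfrak o$. The ring $\mathfrak o$ is a principal ideal domain with fraction field $L$, so $P\cap\mathfrak o^m$ is a direct summand of $\mathfrak o^m$, and it spans $P$. Our form therefore agrees on $P$ with a form $\sum\rho_uY_u$, where $\rho_u\in\mathfrak o$. By the definition of $P$, we get
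\begin{equation}\label{eqdivide}
\frac{y_{u_+}-y_{u_-}}s=\sum_u\rho_uy_u .
\end{equation}

\medskip
\emph{Step 4: The odd primes.} The ring $\mathfrak o$ is integral over the localization of $\Z[s]$ at the prime ideal $(s)$. So there is $g\in\Z[X]$ with $g(0)\ne0$ such that all the $g(s)\rho_u$ are integral over $\Z[s]$, hence termwise algebraic integers. Let $b_1$ be the left hand side of \eqref{eqdivide}. Then $g(s)b_1$ and $sb_1$ are almost integral, hence so is $g(0)b_1$. But $b_1$ is a termwise conjugate of $2^{c+2}b$. Thus $eb$ is almost integral for some non-zero $e\in\Z$.

For an odd prime $p$, and termwise at each embedding in $\Qb_p$, we have
$$
\log^+|b|_p\le\log^+|eb|_p+\log^+|2bx_N|_p+\min\bigl(-\log|e|_p,\,-\log|x_N|_p\bigr).
$$
We average over the embeddings, sum over the odd $p$, and pass to the limit. The first two terms contribute $0$, since $eb$ and $2bx_N$ are almost integral. The last term vanishes unless $p$ divides $e$, and for each of these finitely many primes it contributes $0$ by Lemma \ref{lemgcd}. Together with Step 1, this gives $\delta(b)=0$.
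\end{proof}

\section{Integers of bounded house}\label{secProofs}

Theorem \ref{thmdiv} allows us to descend the tower inside $\Acal$, much as Vidaux and Videla \cite{VV15} do inside $\Z^{\nu,x_0}$. If $y=a+bx_N$ with $a,b\in K_{N-1}$, then $a-bx_N$ is a termwise conjugate of $y$, so
\begin{equation}\label{eqsplit}
\max(\|a\|,\|bx_N\|)\le\|y\|,\qquad 2\|bx_N\|\le\spn(y),\qquad\|y\|_2^2=\|a\|_2^2+\|bx_N\|_2^2 .
\end{equation}
Put
$$
\kappa=\frac2{\alpha^{-1}+(\nu-\alpha)^{-1/2}} .
$$
From $\alpha>2.3$ and $\sqrt{\nu-\alpha}>0.83$ we get $\kappa>1.219$, hence $\kappa\alpha>\alpha+\frac12$.

\begin{lemma}\label{lemkappa}
Let $N$ be an infinite index and $b=a'+b'x_{N-1}$, with $a',b'\in K_{N-2}$. Then
$\|bx_N\|\ge\kappa\max(\|a'\|,\|b'x_{N-1}\|)$.
\end{lemma}
\begin{proof}
We argue termwise, at a level $n$. Let $H$ be the house of $bx_n$, and let $\sigma$ be an embedding of $K_{n-2}$. Its extensions send $x_{n-1}$ to $\pm r$, with $0<r\le h_{n-1}$, and we have $|\sigma(a')\pm\sigma(b')r|\le H/\sqrt{\nu\pm r}$. So $|\sigma(a')|$ and $|\sigma(b')r|$ are both at most
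$$
\frac H2\left(\frac1{\sqrt{\nu+r}}+\frac1{\sqrt{\nu-r}}\right).
$$
This is increasing in $r$. We conclude because $h_{n-1}\to\alpha$ and $\nu+\alpha=\alpha^2$.
\end{proof}

\begin{lemma}\label{lemgap}
Let $N$ be an infinite index and let $b\in\Acal\cap K_{N-1}$ be non-zero. Then $\|bx_N\|\ge\alpha$, and $\|bx_N\|>\alpha+\frac12$ unless $b=\pm1$.
\end{lemma}
\begin{proof}
If $b\in\Ocal$, then $\|bx_N\|=\alpha\house b$, by the first fact of Section \ref{secFacts}. Moreover $\house b\ge\sqrt2$ unless $b=\pm1$, since otherwise $b^2-1$ would be a non-zero integer of house less than $1$. This settles the case $b\in\Ocal$.

Let $h$ be the infimum of $\|y\|$ for $y\in\Acal\setminus\Ocal$, so that $1\le h\le\alpha$. If $b\notin\Ocal$, write $b=a'+b'x_{N-1}$ with $a',b'\in K_{N-2}$. By Theorem \ref{thmdiv}, both $a'$ and $b'x_{N-1}$ lie in $\Acal$, and one of them is not in $\Ocal$. So $\|bx_N\|\ge\kappa h$ by Lemma \ref{lemkappa}.

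These bounds hold for all $N$ and $b$. By Lemma \ref{lembasic}, Theorem \ref{thmdiv} and \eqref{eqsplit}, they give $h\ge\min(\alpha,\kappa h)$. As $\kappa>1$, we obtain $h=\alpha$. Hence $\|bx_N\|\ge\kappa\alpha>\alpha+\frac12$ when $b\notin\Ocal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
\emph{Item 1.} Let $\Acal'$ be the subring of $\Acal$ generated by $\Ocal$ and the $x_N$, for all infinite indices $N$. We show by induction on $j$ that every $y\in\Acal$ with $\|y\|<\kappa^j$ lies in $\Acal'$. For $j=0$ we have $y=0$.

Let $j\ge1$ and $y\notin\Ocal$. By Lemma \ref{lembasic} and Theorem \ref{thmdiv}, we can write $y=a+bx_N$ and $b=a'+b'x_{N-1}\ne0$, with $a\in\Acal\cap K_{N-1}$ and $a',b'\in\Acal\cap K_{N-2}$. By \eqref{eqsplit} and Lemma \ref{lemkappa}, the induction hypothesis applies to $a'$ and to $b'x_{N-1}$. So $bx_N\in\Acal'$. Moreover $\|a\|<\kappa^j$ and $\|a\|_2^2\le\|y\|_2^2-1$, by \eqref{eqsplit} and Lemma \ref{lembasic}. We repeat the argument with $a$ in place of $y$, and after finitely many steps we reach an element of $\Ocal$. Hence $\Acal=\Acal'$.

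Now write $\Ocal$ as an increasing union of finite sets $S_i$. If item 1 failed for some $T$, we could choose for each $i$ an element $y_i\in\Ocal$ of house at most $T$ having no representation with $r=i$ and $S=S_i$. The element $(y_i)$ lies in $\Acal'$, so it is a polynomial over $\Ocal$ in finitely many $x_N$. Read termwise, this gives a representation of $y_i$ with a fixed $r$ and a fixed finite set $S$ for infinitely many $i$, a contradiction.

\medskip
\emph{Item 2.} Suppose that there are $y_0,y_1,\ldots\in\Ocal$, pairwise distinct modulo $\Z$, of span at most $2\alpha+1$, and none of the form $j\pm x_n$ with $j\in\Z$. After translating them, we may assume that their houses are bounded. Then $y=(y_i)$ lies in $\Acal\setminus\Ocal$. Write $y=a+bx_N$ as in Lemma \ref{lembasic}, so that $a,b\in\Acal$. By \eqref{eqsplit}, $\|bx_N\|\le\alpha+\frac12$. Hence $b=\pm1$ by Lemma \ref{lemgap}.

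If $a\notin\Ocal$, the same lemmas applied to $a$ give $\spn(a)\ge2\alpha$. Each embedding of $K_{n-1}$ has two extensions to $K_n$, which send $x_n$ to $\pm r$ with $r\ge\sqrt{\nu-h_{n-1}}$. Therefore
$$
\spn(y)\ge\spn(a)+2\sqrt{\nu-\alpha}>2\alpha+1,
$$
which is false. So $a\in\Ocal$. Then $\spn(y)=\spn(a)+2\alpha$, by the first fact of Section \ref{secFacts}, and so $\spn(a)\le1$. If $a$ were irrational, some $j\in\Z$ would satisfy $\house{a-j}<1$, which is impossible. Hence $a\in\Z$, and $y_i=a\pm x_{N_i}$ for infinitely many $i$. This contradicts the choice of the $y_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corincl}]
We use the following part of \cite[Thm. 1.4]{VV26}: a field $K^{\nu',x_0'}$ has no proper subfield of infinite degree over $\Q$, with the single exception of the subfield $K^{2,0}$ of $K^{2,1}$. In particular the stated embedding exists.

Conversely, suppose that $K^{\nu,x_0}$ embeds in $K^{\nu',x_0'}$. After changing the choice of signs, we may assume that the embedding is an inclusion. If $\nu'=2$, then $K^{\nu,x_0}$ is one of the fields $K^{2,0}$ and $K^{2,1}$. So its $\JR$-number is $4$, and $\nu=2$ by Theorem \ref{main}. As $K^{2,0}\subsetneq K^{2,1}$, the pairs are as stated.

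If $\nu'\ge3$, the two fields are equal, and $\nu\ge3$ by Theorem \ref{main}. Denote with a prime the objects attached to $(\nu',x_0')$. By symmetry we may assume $\alpha\le\alpha'$. For large $n$, the span of $x_n$ is at most $2\alpha'+1$. By Theorem \ref{structure}, for all large $n$ we have $x_n=j\pm x'_{n'}$ for some $j\in\Z$ and some $n'$. Comparing degrees and traces gives $n'=n$ and $j=0$. Letting $n$ tend to infinity in $h_n=h'_n$ gives $\alpha=\alpha'$, hence $\nu=\nu'$. Finally $x_0=f^n(x_n)=f^n(x'_n)=x_0'$, whereas the pairs were assumed distinct.
\end{proof}

\end{document}
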